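\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\def\K{\mathbb{K}}
\newcommand{\Vect}{\operatorname{span}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Commutative algebras with the weak nil identity\\ of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field of characteristic zero, and let $t_n$ be the sum of all multilinear monomials of degree $n$ in a commutative non-associative product. Dotsenko conjectured that the identity $t_4=0$ implies the $7$-Engel identity. Here, we show that it implies the $9$-Engel identity but not the $8$-Engel identity. We also show that the identities $t_d=0$, for all $d\geq 4$, do not force any multilinear monomial to vanish, and we prove Dotsenko's conjectures on finite bases for weak nil identities. In characteristic $5$, one of our examples gives a five-dimensional simple commutative power-associative nil superalgebra.
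\end{abstract}

\section{Introduction}

\subsection{Introduction and basic definitions}

Throughout, $\K$ denotes a field, which has characteristic zero except in Section \ref{char5}. Algebras need not be associative or finite-dimensional. For an element $x$ of a commutative algebra $A$, we denote by $L_x$ the operator $y\mapsto xy$, and we set $x^1:=x$ and $x^{k+1}:=x\,x^k$. We say that $A$ is \textbf{$m$-Engel} if $L_x^m=0$ for all $x\in A$.

We denote by $t_n(a_1,\dots,a_n)$ the sum of the $(2n-3)!!$ multilinear commutative monomials in $a_1,\dots,a_n$. Thus
$$t_3(a,b,c)=(ab)c+(ac)b+(bc)a,$$
and $t_4$ has fifteen terms. For a product that need not be commutative, we denote by $w_n(a_1,\dots,a_n)$ the sum of all the bracketings of the word $a_1\cdots a_n$.

\begin{Def}
A commutative algebra is \textbf{weakly nil of index $n$} if it satisfies $t_d=0$ for all $d\geq n$. An arbitrary algebra is \textbf{weakly nilpotent of index $n$} if it satisfies $w_d=0$ for all $d\geq n$.
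\end{Def}

These notions come from Yagzhev's approach to the Jacobian problem (see \cite{Yagzhev,BBRY}). Up to a non-zero factor, $t_n(y,\dots,y)$ is the component of degree $n$ of the formal inverse of the quadratic map $x\mapsto x-x^2$. Hence, an algebra is weakly nil when this inverse is a polynomial. It is Engel when the linear space of operators $\{L_x \mid x\in A\}$ is nil of bounded index, that is, when the Jacobian operators $I-2L_x$ are unipotent of bounded index.

\subsection{What does a single identity imply?}

The identity $t_3=0$ is well understood. As recalled in \cite[Section 2.2]{Dotsenko}, it implies that the algebra is weakly nil of index $3$, that it is $3$-Engel, and that it satisfies the monomial identity
$$\bigl((((a_1a_2)(a_3a_4))(a_5a_6))(a_7a_8)\bigr)a_9=0.$$
Dotsenko \cite{Dotsenko} studied the identity $w_4=0$ with operadic Gr\"obner bases. He showed that it makes every product of seven left multiplications vanish, and he raised the following problems (the numbering is that of the arXiv version).
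\begin{itemize}
\item Does $t_4=0$ imply the $7$-Engel identity (Conjecture 5)? Does $t_d=0$ always imply some Engel identity (Question 4)?
\item Does $t_d=0$ always imply that some multilinear monomial vanishes (Question 3)?
\item Is $t_5=0$ independent of $t_4=0$, and do $t_n=\cdots=t_{2n-3}=0$ imply that the algebra is weakly nil of index $n$ (Conjecture 4)? Does the latter statement hold for the $w_d$'s (Conjecture 1)?
\end{itemize}
The closest result that we know of concerns the second item. Naurazbekova and Umirbaev \cite{NU} have recently constructed a simple commutative algebra of dimension $15$ on which $x\mapsto x-x^2$ has a polynomial inverse. No multilinear monomial vanishes on an algebra that equals its own square. Their example therefore gives a negative answer to Question 3 when $d$ exceeds the degree of that inverse.

Our aim is to settle Conjectures 1, 4 and 5, as well as Question 3 for every $d$. We answer Question 4 only for $d=4$; we leave it open for $d\geq 5$.

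\subsection{Main theorems}

\begin{theo}\label{upper}
Let $A$ be a commutative algebra that satisfies $t_4=0$. Then:
\begin{enumerate}[(i)]
\item Every monomial of degree at least $7$ in a single element of $A$ is zero.
\item The algebra $A$ is weakly nil of index $6$.
\item The algebra $A$ is $9$-Engel.
\end{enumerate}
\end{theo}

\begin{theo}\label{lower}
There is a commutative algebra of dimension $18$ that satisfies $t_4=0$, does not satisfy $t_5=0$, and is not $8$-Engel.
\end{theo}

Hence, Conjecture 5 is false, and the least integer $m$ for which $t_4=0$ implies the $m$-Engel identity is $9$. Moreover, $t_5$ is the only one of the $t_d$'s, with $d\geq 4$, whose vanishing does not follow from that of $t_4$.

\begin{theo}\label{monomial}
There is a commutative algebra that is weakly nil of index $4$ and on which no multilinear monomial vanishes identically. In particular, this algebra is not solvable.
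\end{theo}

It follows that $t_d=0$ implies a multilinear monomial identity if and only if $d\leq 3$.

\begin{theo}\label{gap}
Let $n\geq 3$. A commutative algebra that satisfies $t_n=\cdots=t_{2n-3}=0$ is weakly nil of index $n$. An algebra that satisfies $w_n=\cdots=w_{2n-3}=0$ is weakly nilpotent of index $n$.
\end{theo}

Theorems \ref{lower} and \ref{gap} prove Conjectures 1 and 4. The formula behind Theorem \ref{gap} is not new: it is the multilinear form of a recurrence of Zhao for formal inverses \cite{Zhao1,Zhao2}.

\subsection{Structure of the paper}

Section \ref{basic} contains general facts on the $t_n$'s and the short proof of Theorem \ref{gap}. In Section \ref{onegen}, we compute the subalgebra generated by one element in the presence of $t_4=0$, which yields Theorem \ref{upper}. The example for Theorem \ref{lower} is built in Section \ref{example}, and the one for Theorem \ref{monomial} in Section \ref{super}. In Section \ref{char5}, we turn to characteristic $5$, where $t_4=0$ becomes the degree four identity of power-associativity.

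\section{Basic properties of the polynomials $t_n$}\label{basic}

For an element $y$ of a commutative algebra, define
$$g_1(y):=y\quad\text{and}\quad g_n(y):=\sum_{i=1}^{n-1}g_i(y)\,g_{n-i}(y).$$
Thus $g_n(y)$ is the sum of the bracketings of the word $y\cdots y$ of length $n$. A multilinear commutative monomial of degree $n$ can be written in exactly $2^{n-1}$ ways as a bracketed word. Therefore
$$t_n(y,\dots,y)=\frac{n!}{2^{n-1}}\,g_n(y).$$
Since $t_n$ is symmetric and multilinear, the identities $t_n=0$ and $g_n=0$ are equivalent. In particular, $t_4=0$ is equivalent to
\begin{equation}\label{g4}
x^2x^2=-4\,x^4.
\end{equation}

The following consequence of the chain rule is classical (see \cite{BBRY}). We include a proof because we need the exact exponent.

\begin{lemme}\label{chain}
A commutative algebra $A$ that is weakly nil of index $n\geq 2$ is $(2n-3)$-Engel.
\end{lemme}

\begin{proof}
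Set $\widehat{A}:=A[\varepsilon][[\tau]]$, where $\varepsilon^2=0$. This algebra satisfies the multilinear identities of $A$. For $y\in\tau\widehat{A}$, the equation $x=y+x^2$ has a unique solution in $\tau\widehat{A}$, as one sees by comparing the coefficients of the successive powers of $\tau$. This solution is $\sum_{d\geq 1}g_d(y)=\sum_{d<n}g_d(y)$.

Let $a,b\in A$, and set
$$x:=\tau a+\varepsilon\tau\sum_{k\geq 0}(2\tau L_a)^k\,b.$$
Then $y:=x-x^2=\tau a-\tau^2a^2+\varepsilon\tau b$. The coefficient of $\varepsilon$ in $g_d(y)$ has degree at most $2d-1$ in $\tau$. Hence, the coefficient of $\varepsilon$ in $x=\sum_{d<n}g_d(y)$ has degree at most $2n-3$. Looking at $\varepsilon\tau^{2n-2}$, we obtain $L_a^{2n-3}b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
A monomial of degree $d\geq 3$ has exactly $d-2$ proper submonomials of degree at least $2$. Summing over the monomials with one such submonomial marked, we find
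$$(d-2)\,t_d(a_1,\dots,a_d)=\sum_{2\leq |I|\leq d-1}t_{d-|I|+1}\bigl(t_{|I|}\bigl((a_i)_{i\in I}\bigr),(a_i)_{i\notin I}\bigr),$$
where $I$ ranges over subsets of $\{1,\dots,d\}$. Likewise,
$$(d-2)\,w_d(a_1,\dots,a_d)=\sum_{j=2}^{d-1}\ \sum_{i=1}^{d-j+1}w_{d-j+1}\bigl(a_1,\dots,w_j(a_i,\dots,a_{i+j-1}),\dots,a_d\bigr).$$
In each summand, the two subscripts are less than $d$ and add up to $d+1$. If $d\geq 2n-2$, then one of them is at least $n$. Both statements follow by induction on $d$.
\end{proof}

\begin{Rem}
The same count applies to products of any arity, since a tree with $m$ internal vertices has $m-1$ internal edges. For a ternary product and $n\geq 3$, it shows that the identities $w_{2n-1}=w_{2n+1}=\cdots=w_{4n-7}=0$ imply $w_d=0$ for all odd $d\geq 2n-1$. The list given in \cite[Section 3.1]{Dotsenko} goes up to $w_{6n-3}$.
\end{Rem}

We finish with the operator form of $t_4$.

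\begin{Not}
For operators $X,Y,Z$, we set $\{X,Y\}:=XY+YX$, and we denote by $\langle X,Y,Z\rangle$ the sum of the six products obtained by permuting the three factors. For instance, $\langle X,X,Y\rangle=2(X^2Y+XYX+YX^2)$.
\end{Not}

Sorting the fifteen monomials according to the position of $y$, we get $t_4(a,b,c,y)=T(a,b,c)\,y$, where
\begin{equation}\label{T}
T(a,b,c):=\langle L_a,L_b,L_c\rangle+\{L_a,L_{bc}\}+\{L_b,L_{ac}\}+\{L_c,L_{ab}\}+L_{t_3(a,b,c)}.
\end{equation}

\section{The subalgebra generated by one element}\label{onegen}

In the whole section, $A$ is a commutative algebra that satisfies $t_4=0$, and $x$ is an element of $A$. We set
$$e_k:=x^k,\qquad L_k:=L_{e_k},\qquad T_{ijk}:=T(e_i,e_j,e_k).$$
We abbreviate $\{L_i,L_j\}$ to $\{ij\}$ and $\langle L_i,L_j,L_k\rangle$ to $\langle ijk\rangle$. The \textbf{weight} of $e_ie_j$ is $i+j$, and the weight of a word $L_{i_1}\cdots L_{i_r}$ is $i_1+\cdots+i_r$.

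\subsection{Products of weight at most $6$}

By \eqref{g4}, we have $e_2e_2=-4e_4$. Hence, formula \eqref{T} gives
$$T_{111}=\langle 111\rangle+3\{12\}+3L_3\quad\text{and}\quad T_{112}=\langle 112\rangle+2\{13\}+\{22\}-2L_4.$$
Both operators vanish. Solving the first equation for $L_3$ and substituting in the second one, we obtain
\begin{align}
L_3&=-2L_1^3-L_1L_2-L_2L_1,\label{L3}\\
L_4&=L_2^2-L_1L_2L_1-4L_1^4.\label{L4}
\end{align}

\begin{claim}\label{weight6}
One has $e_2e_3=e_5$, $e_2e_4=-e_6$ and $e_3e_3=-2e_6$.
\end{claim}

\begin{proof}
Applying \eqref{L3} to $e_2$ gives $e_3e_2=-2e_5+4e_5-e_2e_3$, whence the first equality. Applying \eqref{L4} to $e_2$ gives $e_4e_2=-4\,e_2e_4-e_6-4e_6$, whence the second one. Finally, applying \eqref{L3} to $e_3$ gives $e_3e_3=-2e_6-e_6+e_6$.
\end{proof}

With Claim \ref{weight6}, formula \eqref{T} yields three more relations:
\begin{align}
0=T_{113}&=\langle 113\rangle+2\{14\}+\{23\}+3L_5,\label{T113}\\
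0=T_{122}&=\langle 122\rangle-4\{14\}+2\{23\}-2L_5,\label{T122}\\
0=T_{114}&=\langle 114\rangle+2\{15\}+\{24\}+L_6.\label{T114}
\end{align}

\subsection{Products of higher weight}

\begin{claim}\label{weight7}
All the products $e_ie_j$ of weight $7$ vanish.
\end{claim}

\begin{proof}
Applying \eqref{L3} to $e_4$ and \eqref{L4} to $e_3$, we find
$$e_3e_4=-e_7-e_2e_5\quad\text{and}\quad e_3e_4=e_2e_5-3e_7.$$
Thus $e_2e_5=e_7$ and $e_3e_4=-2e_7$. It follows that
$$\langle 122\rangle e_2=2(1-4+4)\,e_7,\qquad \{14\}e_2=(-1-2)\,e_7,\qquad \{23\}e_2=(1+8)\,e_7.$$
Applying \eqref{T122} to $e_2$, we conclude that $(2+12+18-2)\,e_7=0$. Hence $e_7=0$.
\end{proof}

\begin{claim}\label{weight8}
All the products $e_ie_j$ of weight $8$ vanish.
\end{claim}

\begin{proof}
We have $e_8=xe_7=0$. Set $z:=e_2e_6$. By Claim \ref{weight7}, applying \eqref{L3} to $e_5$ and \eqref{L4} to $e_4$ gives $e_3e_5=-z$ and $e_4e_4=-z$. Therefore
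$$\langle 113\rangle e_3=-2z,\qquad \{14\}e_3=-z,\qquad \{23\}e_3=-3z,\qquad L_5e_3=-z.$$
Applying \eqref{T113} to $e_3$, we get $-10z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{L3}, \eqref{L4}, \eqref{T113} and \eqref{T114}, each operator $L_i$ with $i\leq 6$ is a linear combination of words of weight $i$ in $L_1$ and $L_2$. Let $i,j\leq 6$ satisfy $i+j\geq 7$, and apply such a word to $e_j$, one letter at a time. As long as the weight $k$ reached is at most $6$, we have a scalar multiple of $e_k$. When it first exceeds $6$, it equals $7$ or $8$, and we get zero by Claims \ref{weight7} and \ref{weight8}. Thus $e_ie_j=0$. By induction, every monomial of degree $k$ in $x$ is a scalar multiple of $e_k$ if $k\leq 6$, and is zero otherwise. This proves (i).

Next, we compute
$$g_2(x)=e_2,\qquad g_3(x)=2e_3,\qquad g_4(x)=0,\qquad g_5(x)=4\,e_2e_3=4e_5,$$
and then $g_6(x)=8e_6+4\,e_3e_3=0$. By (i), we also have $g_d(x)=0$ for all $d\geq 7$. This proves (ii), and (iii) follows from Lemma \ref{chain}.
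\end{proof}

\section{An algebra that is not $8$-Engel}\label{example}

\subsection{Setting things up}

Let $B$ be the commutative algebra with basis $(e_1,\dots,e_5)$ in which the non-zero products of basis vectors are, up to the order of the factors,
$$e_1e_k=e_{k+1}\quad (1\leq k\leq 4),\qquad e_2e_2=-4e_4,\qquad e_2e_3=e_5.$$
It is graded by the subscripts and vanishes in degree $6$ and above. Since
$$t_4(e_1,e_1,e_1,e_1)=(12-12)\,e_4\quad\text{and}\quad t_4(e_1,e_1,e_1,e_2)=(6-9+3)\,e_5,$$
it satisfies $t_4=0$. It does not satisfy $t_5=0$, because $g_5(e_1)=4e_5$.

Let $N$ be the vector space with basis
$$(n_0,n_1,\dots,n_8,\ p_3,p_4,\ s_4,s_5),$$
also graded by the subscripts. We define operators $L_1,\dots,L_5$ on $N$ by the following table, in which a missing row or an empty entry stands for zero.
$$\begin{array}{c|ccccc}
 & L_1 & L_2 & L_3 & L_4 & L_5\\ \hline
n_0 & n_1 & -2n_2 & -2n_3-2p_3 & -2n_4+4s_4 & 4n_5-4s_5\\
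n_1 & n_2 & 2n_3+2p_3 & -2n_4-p_4+2s_4 & 2n_5-2s_5 & -4n_6\\
n_2 & n_3 & -2n_4-p_4-2s_4 & & 4n_6 & -4n_7\\
n_3 & n_4 & 2s_5 & & 2n_7 & 4n_8\\
p_3 & p_4 & 2n_5-4s_5 & & -2n_7 & -4n_8\\
n_4 & n_5 & -2n_6 & -2n_7 & -2n_8 & \\
p_4 & & -2n_6 & 2n_7 & 4n_8 & \\
s_4 & s_5 & -n_6 & -n_7 & & \\
n_5 & n_6 & 2n_7 & -2n_8 & & \\
s_5 & & 2n_7 & -2n_8 & & \\
n_6 & n_7 & -2n_8 & & & \\
n_7 & n_8 & & & &
\end{array}$$
Each $L_k$ raises the degree by $k$. We make $A:=B\oplus N$ a commutative algebra, with $B$ as a subalgebra, by setting $e_k\,v:=L_kv$ and $v\,v':=0$ for all $v,v'\in N$. Then $\dim A=18$ and
$$L_{e_1}^8\,n_0=n_8\neq 0.$$
To prove Theorem \ref{lower}, it only remains to show that $A$ satisfies $t_4=0$.

\subsection{Checking the identity}

The polynomial $t_4$ vanishes when all its arguments lie in $B$, and also when at least two of them lie in $N$. We must therefore show that the operators $T_{ijk}:=T(e_i,e_j,e_k)$ vanish on $N$ for $1\leq i\leq j\leq k\leq 5$.

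Equip $N$ with the non-degenerate symmetric bilinear form whose non-zero values on pairs of basis vectors are, up to order,
$$(n_i\mid n_{8-i})=1\quad(0\leq i\leq 8),\qquad (p_3\mid s_5)=(p_4\mid s_4)=1.$$
One reads off from the table that $L_1,\dots,L_5$ are self-adjoint. By \eqref{T}, so is $T_{ijk}$. This operator raises the degree by $r:=i+j+k$, so it vanishes if and only if $(T_{ijk}v\mid v')=0$ for all basis vectors $v,v'$ with $\deg v+\deg v'=8-r$. By symmetry, we may assume that $\deg v\leq (8-r)/2$. Hence, there is nothing to check if $r>8$, and it suffices to evaluate $T_{ijk}$:
\begin{itemize}
\item on $n_0$, $n_1$ and $n_2$ if $r\in\{3,4\}$;
\item on $n_0$ and $n_1$ if $r\in\{5,6\}$;
\item on $n_0$ if $r\in\{7,8\}$.
\end{itemize}
With the abbreviations of Section \ref{onegen}, formula \eqref{T} and the multiplication table of $B$ give:
\begin{align*}
T_{111}&=\langle111\rangle+3\{12\}+3L_3, & T_{124}&=\langle124\rangle+\{25\}+\{34\},\\
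T_{112}&=\langle112\rangle+2\{13\}+\{22\}-2L_4, & T_{133}&=\langle133\rangle+2\{34\},\\
T_{113}&=\langle113\rangle+2\{14\}+\{23\}+3L_5, & T_{223}&=\langle223\rangle+2\{25\}-4\{34\},\\
T_{122}&=\langle122\rangle-4\{14\}+2\{23\}-2L_5, & T_{125}&=\langle125\rangle+\{35\},\\
T_{114}&=\langle114\rangle+2\{15\}+\{24\}, & T_{134}&=\langle134\rangle+\{35\}+\{44\},\\
T_{123}&=\langle123\rangle+\{15\}+\{24\}+\{33\}, & T_{224}&=\langle224\rangle-4\{44\},\\
T_{222}&=\langle222\rangle-12\{24\}, & T_{233}&=\langle233\rangle+2\{35\},\\
T_{115}&=\langle115\rangle+\{25\}.
\end{align*}
Each row of the next table lists the values of the successive summands of one of these operators, coefficients included, on one vector.
{\small
$$\begin{array}{c|cccc}
 & \text{first} & \text{second} & \text{third} & \text{fourth}\\ \hline
T_{111}n_0 & 6n_3 & 6p_3 & -6n_3-6p_3 & \\
T_{111}n_1 & 6n_4 & 3p_4-6s_4 & -6n_4-3p_4+6s_4 & \\
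T_{111}n_2 & 6n_5 & -6n_5 & 0 & \\
T_{112}n_0 & -4n_4+2p_4-4s_4 & -8n_4-6p_4+4s_4 & 8n_4+4p_4+8s_4 & 4n_4-8s_4\\
T_{112}n_1 & 0 & -4n_5+4s_5 & 8n_5-8s_5 & -4n_5+4s_5\\
T_{112}n_2 & -8n_6 & 0 & 16n_6 & -8n_6\\ \hline
T_{113}n_0 & -8n_5+4s_5 & 4s_5 & -4n_5+4s_5 & 12n_5-12s_5\\
T_{113}n_1 & -4n_6 & 12n_6 & 4n_6 & -12n_6\\
T_{122}n_0 & 16n_5-8s_5 & -8s_5 & -8n_5+8s_5 & -8n_5+8s_5\\
T_{122}n_1 & 8n_6 & -24n_6 & 8n_6 & 8n_6\\
T_{114}n_0 & 8n_6 & 0 & -8n_6 & \\
T_{114}n_1 & 16n_7 & -16n_7 & 0 & \\
T_{123}n_0 & 8n_6 & 0 & -8n_6 & 0\\
T_{123}n_1 & 8n_7 & -8n_7 & 0 & 0\\
T_{222}n_0 & -96n_6 & 96n_6 & & \\
T_{222}n_1 & 0 & 0 & & \\ \hline
T_{115}n_0 & -8n_7 & 8n_7 & & \\
T_{124}n_0 & -8n_7 & 8n_7 & 0 & \\
T_{133}n_0 & 0 & 0 & & \\
T_{223}n_0 & -16n_7 & 16n_7 & 0 & \\
T_{125}n_0 & 0 & 0 & & \\
T_{134}n_0 & -8n_8 & 0 & 8n_8 & \\
T_{224}n_0 & 32n_8 & -32n_8 & & \\
T_{233}n_0 & 0 & 0 & &
\end{array}$$}
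Every row adds up to zero. This completes the proof of Theorem \ref{lower}.

\begin{Rem}
By Theorem \ref{upper}, the algebra $A$ is weakly nil of index $6$. The exponent in Lemma \ref{chain} is therefore optimal for $n=6$.
\end{Rem}

\section{On monomial identities}\label{super}

We prove Theorem \ref{monomial} by taking the Grassmann envelope of a small superalgebra. This way of producing counterexamples was developed by Shestakov \cite{Shestakov}. In our superalgebra, the even part acts on the odd part through the non-triangularizable plane of nilpotent $3\times 3$ matrices found in Suttles's algebra \cite{Suttles}. The same plane is the building block of the example in \cite{NU}.

\subsection{The construction}

Let $S=S_0\oplus S_1$, where $S_0$ has basis $(u_1,u_2)$ and $S_1$ has basis $(v_0,v_1,v_2)$. We set
\begin{equation}\label{S}
\begin{aligned}
v_0u_1&=v_1, &\qquad v_0v_1&=u_1, &\qquad u_1v_2&=v_0,\\
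v_0u_2&=v_2, & v_0v_2&=-u_2, & u_2v_1&=-v_0.
\end{aligned}
\end{equation}
The reversed products are given by $u_iv_j=v_ju_i$ and $v_iv_j=-v_jv_i$, and all the other products of basis vectors are zero.

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the Grassmann algebra on countably many generators. The \textbf{Grassmann envelope} of $S$ is the commutative algebra
$$E:=(\Lambda_0\otimes S_0)\oplus(\Lambda_1\otimes S_1),\qquad (\lambda\otimes s)(\mu\otimes s'):=\lambda\mu\otimes ss'.$$
We write $a\otimes u_1+b\otimes u_2+\alpha\otimes v_1+\beta\otimes v_2+\gamma\otimes v_0$ as a pair $(\gamma,m)$, where $m=(a,b,\alpha,\beta)$. The product of $E$ then reads
$$(\gamma,m)(\gamma',m')=\bigl(q(m,m'),\ \gamma\ast m'+\gamma'\ast m\bigr),$$
where
$$\gamma\ast m:=(\gamma\alpha,-\gamma\beta,\gamma a,\gamma b)\quad\text{and}\quad q(m,m'):=a\beta'+a'\beta-b\alpha'-b'\alpha.$$
Note that $q$ is symmetric and takes its values in $\Lambda_1$.

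\begin{lemme}\label{rules}
For all $\gamma,\delta\in\Lambda_1$ and all $m,m'$, one has:
\begin{enumerate}[(i)]
\item $\gamma\ast(\delta\ast m)=-\,\delta\ast(\gamma\ast m)$;
\item $q(\gamma\ast m,m')=-\,q(m,\gamma\ast m')$;
\item $q(m,\gamma\ast m)=0$ and $q\bigl(m,\gamma\ast(\delta\ast m)\bigr)=0$.
\end{enumerate}
\end{lemme}

\begin{proof}
Point (i) follows from $\gamma\ast(\delta\ast m)=(\gamma\delta a,-\gamma\delta b,\gamma\delta\alpha,-\gamma\delta\beta)$. Next,
$$q(\gamma\ast m,m')=\gamma\,(\alpha\beta'+\beta\alpha'+a'b-ab'),$$
and this expression changes sign when $m$ and $m'$ are exchanged. This proves (ii), and hence the first half of (iii). Finally, (ii) gives $q\bigl(m,\gamma\ast(\delta\ast m)\bigr)=-q(\gamma\ast m,\delta\ast m)$. The left-hand side is skew-symmetric in $(\gamma,\delta)$ by (i), whereas the right-hand side is symmetric. Hence both are zero.
\end{proof}

\begin{prop}\label{powers}
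For every $x\in E$, one has $x^2x^2=-4x^4$, and every monomial of degree at least $5$ in $x$ is zero.
\end{prop}

\begin{proof}
Write $x=(\gamma,m)$ and set $\delta:=q(m,m)$. By point (i) of Lemma \ref{rules}, a composite of the operators $\gamma\ast$ and $\delta\ast$ vanishes as soon as one of them occurs twice. By points (ii) and (iii), it follows that $q$ vanishes on every pair taken from the four vectors
$$m,\qquad \gamma\ast m,\qquad \delta\ast m,\qquad \gamma\ast(\delta\ast m),$$
except possibly on $(m,m)$. Therefore
$$x^2=(\delta,\,2\gamma\ast m),\qquad x^3=(0,\,\delta\ast m),\qquad x^4=\bigl(0,\,\gamma\ast(\delta\ast m)\bigr),$$
and $x^2x^2=\bigl(0,\,4\delta\ast(\gamma\ast m)\bigr)=-4x^4$. The same two observations give $x^ix^j=0$ whenever $i,j\leq 4$ and $i+j\geq 5$. The last assertion follows by induction on the degree.
\end{proof}

\subsection{Proof of Theorem \ref{monomial}}

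By Proposition \ref{powers}, we have $g_d=0$ on $E$ for all $d\geq 4$. Thus $E$ is weakly nil of index $4$.

Let $f$ be a multilinear monomial of degree $n$. We prove the following statement by induction on $n$. Let $s$ be one of the five basis vectors of $S$, and let $\lambda$ be a product of at least $2n-1$ distinct generators of $\Lambda$ that has the same parity as $s$. Then $\lambda\otimes s$ is a value of $f$ on $E$.

The case $n=1$ is obvious. Otherwise, write $f=f_1f_2$, where $f_1$ and $f_2$ have disjoint sets of variables and have degrees $n_1$ and $n_2$. By \eqref{S}, there are basis vectors $s'$ and $s''$ with $s=\pm s's''$. Split $\lambda=\lambda'\lambda''$, where the length of $\lambda'$ is the one of $2n_1-1$ and $2n_1$ that has the parity of $s'$. Then $\lambda''$ has the parity of $s''$ and has length at least $2n_2-1$. By induction, $\lambda'\otimes s'$ is a value of $f_1$ and $\lambda''\otimes s''$ is a value of $f_2$. Their product is $\pm\lambda\otimes s$, and the sign can be absorbed in one of the variables.

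Hence $f$ does not vanish identically on $E$. Solvability amounts to the vanishing of one of the multilinear monomials $a_1a_2$, $(a_1a_2)(a_3a_4)$, and so on. Therefore $E$ is not solvable, which completes the proof.

\section{On the exceptional case of characteristic $5$}\label{char5}

In Section \ref{onegen}, we divided by $5$ several times, and this cannot be avoided. Indeed, if $\K$ has characteristic $5$, then every commutative associative algebra satisfies $t_4=0$, because $t_4$ has fifteen terms. In particular, Theorem \ref{upper} fails for the algebra $\K$.

More precisely, in this characteristic \eqref{g4} becomes $x^2x^2=x^4$. This links the example of Section \ref{super} to Albert's problem, which asks whether every finite-dimensional commutative power-associative nilalgebra is solvable, or equivalently whether no such algebra is simple (see \cite{Albert}, \cite[Problem 1.1]{Dniester}, and \cite{NU} for the known cases). As usual, a superalgebra is called commutative, power-associative or nil when its Grassmann envelope is. Small non-nilpotent examples are given in \cite{Shestakov,HRR}.

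\begin{prop}
Assume that $\K$ has characteristic $5$. Then the superalgebra $S$ defined by \eqref{S} is simple, commutative and power-associative, and its Grassmann envelope satisfies $x^5=0$.
\end{prop}

\begin{proof}
The proofs of Lemma \ref{rules} and Proposition \ref{powers} only require that $2$ be invertible in $\K$. Since $-4=1$, they show that $x^ix^j=x^{i+j}$ for all $i,j\geq 1$ and all $x\in E$, and that $x^5=0$. The same holds after any extension of $\K$.

Set $M:=\Vect(u_1,u_2,v_1,v_2)$. Left multiplication by $v_0$ has kernel $\K v_0$ and range $M$. A non-zero ideal $I$ of $S$ therefore contains either $v_0$ or a non-zero vector of $M$. The product $M\times M\to\K v_0$ is a non-degenerate pairing, so $v_0\in I$ in both cases. Then $M=v_0S\subset I$, and hence $I=S$.
\end{proof}

Thus, the analogue of Albert's problem for superalgebras has a negative answer in characteristic $5$. This does not settle Albert's problem itself, because the algebra $E$ is infinite-dimensional.

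\end{document}
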